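# The toral rank conjecture beyond co-Kähler manifolds: bundles with Kähler fibre and an exponential lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzoni, Lupton and Oprea proved the toral rank conjecture for co-Kähler manifolds, which are bundles over a circle with Kähler fibre and finite structure group. We prove it for all bundles with Kähler or co-Kähler fibre over closed aspherical manifolds of dimension at most 3, with arbitrary structure group. The proof rests on a new inequality that holds for every almost free torus action. It shows that an $n$-dimensional space with an almost free $T^r$-action has total rational Betti number at least $\exp(r^2/(n+r))$. It also proves the conjecture in cohomogeneity at most 7, in dimension at most 13, and for $k$-connected spaces of dimension at most $3k+5$.

## 1. Introduction

Cohomology has rational coefficients unless stated otherwise. The space $X$ is a connected finite CW complex or a closed connected manifold. We write $n$ for its formal dimension (the top degree with $H^n(X)\ne0$) and $\beta(X)=\dim H^*(X)$. A torus $T=T^r$, $r\ge1$, acts continuously and almost freely on $X$. Halperin's *toral rank conjecture* (TRC) asserts that $\beta(X)\ge2^r$.

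### Previous results

An action is *homologically injective* if the orbit map is injective on $H_1(-;\mathbb Q)$. This implies $\beta(X)\ge 2^r$. Every almost free action is homologically injective on the following spaces.

- Kähler manifolds [AP1], and more generally manifolds of *Lefschetz type* [LO]. These are closed $2m$-manifolds with a real class $\omega\in H^2$ such that $\omega^m\neq0$ and $\omega^{m-1}\colon H^1\to H^{2m-1}$ is bijective.
- Spaces with *Property B* [BLO]. This means that every negative-degree derivation of the cohomology algebra that vanishes on $H^1$ is zero.

Co-Kähler manifolds have Property B, which gives the main theorem of [BLO].

Amann and Zoller [AZ], using Walker's theorem [W], proved the TRC under formality hypotheses on the action. They also proved it in dimension $\le7$, for simply connected spaces of dimension $\le8$, and for $k$-connected Poincaré duality spaces of dimension $\le 2k+4$ ($k\ge3$). See also [Hi] for small cohomogeneity. Zoller [Z] proved it for cohomologically symplectic spaces of dimension $\le8$.

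For arbitrary spaces the TRC is known for $r\le3$ [AP1]. The known general lower bounds are linear, such as Amann's $\beta(X)\ge2(r+\lfloor r/3\rfloor)$ [A]. Zoller [Z] obtained dimension-dependent bounds in which certain low-degree Betti numbers are multiplied by $2(n+r-1)/(n-r+1)$. For symplectic manifolds of dimension at least 4 he proved $\beta\ge4r$.

VandeBogert [V] recently proved Carlsson's conjecture for $(\mathbb Z/2)^r$. That theorem bounds mod 2 Betti numbers, and its algebraic form is false in characteristic zero [IW].

### New results

**Theorem 1.** *Let $K\to M\to B$ be a fibre bundle of closed connected manifolds, with $B$ aspherical of dimension $d$. Suppose that $K$ has Property B or is of Lefschetz type; for example, $K$ may be Kähler or co-Kähler. Let $T^r$ act almost freely on $M$, not necessarily preserving the bundle.*

1. *If $d\le3$, then $\beta(M)\ge2^r$.*
2. *If $d>3$, then $\beta(M)\ge\gamma'_d\,2^r r^{-(d-3)/2}$, where $\gamma'_d>0$ depends only on $d$.*

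The co-Kähler theorem is contained in the case $B=S^1$ with finite structure group. Already for $d=1$, Theorem 1 covers the mapping torus of any homeomorphism of a Kähler manifold. This includes the cosymplectic mapping tori of all its symplectomorphisms. Actions on these manifolds need not be homologically injective, as the Heisenberg 3-manifold shows, so the method of [BLO] does not apply.

Theorem 1 follows from two results on arbitrary spaces. In Section 2 we define an integer $c(X,T)$ with
$$0\le c(X,T)\le \lfloor (n-r)/2\rfloor .$$
It vanishes exactly for homologically injective actions.

**Theorem 2.** *Put $c=c(X,T)$.*

1. *We have*
$$\beta(X)\ \ge\ \prod_{i=1}^r\frac{c+r+i}{c+2i-1}\ \ge\ \exp\Big(\frac{r^2}{n+r}\Big).$$
*For $c=0$ the product equals $2^r$.*
2. *For each $d\ge3$ there is $\gamma_d>0$, depending only on $d$, such that $c\le d$ implies $\beta(X)\ge\gamma_d\,2^r r^{-(d-3)/2}$.*

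Thus $\beta(X)$ is exponential in $r$ whenever $n=O(r)$, with no further hypothesis on the space or the action. Since $r\le n$, we always have $r^2\le 2n\log\beta(X)$. A closed symplectic or cosymplectic manifold has $n\le2\beta$, because the powers of its 2-form are nonzero in cohomology. Every such manifold therefore satisfies the dimension-free bound
$$\beta\log\beta\ge r^2/4 .$$

**Theorem 3.** *The inequality $\beta(X)\ge2^r$ holds in each of the following cases.*

1. *$c(X,T)\le3$. This includes all actions with $n-r\le7$.*
2. *For some $\nu\geq 1$, $H^q(X)=0$ for all odd $q<2\nu$, and $c(X,T)\le3\nu$. The last condition holds if $n-r\le6\nu+1$.*
3. *$n\le13$.*
4. *$X$ is $k$-connected, $k\geq1$, and $n\le3k+5$.*

The full conjecture is not settled here. For $n$ much larger than $r^2$, the bound $\exp(r^2/(n+r))$ is weaker than the linear bounds. Section 7 shows that the threshold $3\nu$ is optimal for the DG modules used in the proof.

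**Method.** We test the Hirsch–Brown model against the supernatural line bundles of Eisenbud and Schreyer [ES], in the spirit of the pairing of Eisenbud and Erman [EE]. Erman [E] used Boij–Söderberg theory to bound the Betti numbers of modules of small regularity. Zoller [Z] applied that theory to cokernels extracted from the Hirsch–Brown model. The model itself has no homological grading, so the decomposition theorems do not apply to it; compare [Ba]. We show that one family of inequalities survives without that grading, and then average these inequalities.

## 2. Models and the invariant $c$

Let $R=H^*(BT)=\mathbb Q[t_1,\dots,t_r]$ with $\deg t_i=2$, and let $\mathfrak m=(t_1,\dots,t_r)$. Write $D(R)$ for the derived category of DG $R$-modules.

Let $Y=X_T$ be the Borel construction and $A=A_{PL}(Y)$. Fix cocycles $\tau_i\in A^2$ representing the $t_i$. They make $A$ a DG $R$-algebra. We use three standard facts (see [AP2], [AZ]).

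- **(F1)** $H^*(Y)$ is finite-dimensional and vanishes above degree $n-r$.
- **(F2)** The complex $A\otimes\Lambda(y_1,\dots,y_r)$, with $dy_i=\tau_i$, has cohomology $H^*(X)$. The minimal semifree resolution of $A$ over $R$, called the Hirsch–Brown model, therefore has the form $R\otimes H^*(X)$.
- **(F3)** A torus action is homologically injective if and only if all $t_i$ vanish in the cohomology of its Borel construction. This follows from the exact sequence $H^1(X)\to H^1(T)\to H^2(Y)$.

**Definition.** $c(X,T)$ is the least $c\ge0$ such that the unit $R\to A$ factors in $D(R)$ through $R\to R/\mathfrak m^{c+1}$.

Call a DG module *trivial* if it is isomorphic in $D(R)$ to a graded vector space on which $\mathfrak m$ acts by zero.

**Lemma 2.1.** *A morphism $R\to N$ in $D(R)$ factors through $R/\mathfrak m^{c+1}$ in either of the following cases:*

(a) *$H^q(N)=0$ for $q\ge2c+2$;*

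(b) *there is a filtration $N=N_0\supset\dots\supset N_{c+1}=0$ by DG submodules with trivial quotients.*

*Proof.* We must show that the restriction to $\mathfrak m^{c+1}$ is zero in $D(R)$. The minimal free resolution of $\mathfrak m^j$ is linear: its $p$-th term, $0\le p\le r-1$, is generated in polynomial degree $j+p$. Its totalization is a semifree resolution with generators in degrees $2j+p$. For $j=c+1$ these degrees are at least $2c+2$, which proves (a).

For (b) we use the usual ghost-lemma argument. By linearity, the inclusion $\mathfrak m^{j+1}\to\mathfrak m^j$ induces zero on $\operatorname{Tor}^R(-,\mathbb Q)$. Hence any morphism from $\mathfrak m^j$ to a trivial module restricts to zero on $\mathfrak m^{j+1}$. So any morphism $\mathfrak m^j\to N_j$, restricted to $\mathfrak m^{j+1}$, lifts to $N_{j+1}$. Now induct on $j$. ∎

By (F1) and Lemma 2.1(a),
$$c(X,T)\le\lfloor(n-r)/2\rfloor. \tag{2.1}$$

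**Lemma 2.2.** *Suppose that $Y$ has a regular covering $\widehat Y$ on which all the classes $t_i$ vanish. Suppose that a finite-index subgroup of the deck group is the fundamental group of a closed aspherical $d$-manifold. Then $c(X,T)\le d$.*

*Proof.* We may take the subgroup to be normal. Call it $\pi_1(B_1)$, and let $Y_1\to Y$ be the corresponding finite regular cover. Averaging over its deck group gives an $R$-linear chain map $A_{PL}(Y_1)\to A$ that preserves the unit. It therefore suffices to factor the unit of $A_{PL}(Y_1)$.

The covering $\widehat Y\to Y_1$ is classified by a map $Y_1\to B_1$. Since $\dim B_1=d$, we can cover $B_1$ by $d+1$ open sets over each of which its universal covering is trivial. Their preimages $U_0,\dots,U_d\subset Y_1$ lift to $\widehat Y$, so each $\tau_i$ is exact on each $U_j$.

Thus $R\to A_{PL}(U_j)$ extends to the Koszul algebra $\mathcal K=R\otimes\Lambda(y_1,\dots,y_r)$, where $dy_i=t_i$. The map $\mathcal K\to\mathbb Q$ is a quasi-isomorphism of DG $R$-algebras. Hence every DG $A_{PL}(U_j)$-module is trivial over $R$.

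Put $V_j=U_0\cup\dots\cup U_j$ and $V_{-1}=\emptyset$. Filter $A_{PL}(Y_1)$ by $N_j=A_{PL}(Y_1,V_{j-1})$. By excision, $N_j/N_{j+1}$ is quasi-isomorphic to $A_{PL}(U_j,U_j\cap V_{j-1})$, which is trivial. Apply Lemma 2.1(b). ∎

The case $\widehat Y=Y$, $d=0$ shows that homologically injective actions have $c=0$. The converse follows from (F3).

A *based module* is a DG $R$-module $F=R\otimes H$ such that:

- $H$ is finite-dimensional and nonnegatively graded, with $H^0=\mathbb Qe$;
- $dF\subset\mathfrak mF$;
- the cohomology of $F$ is finite-dimensional.

Put $b_q=\dim H^q$ and $\beta=\sum_q b_q$, the *rank* of $F$. Minimality gives $d(H^q)\subset R\otimes H^{<q}$. So $F_{\le q}=R\otimes H^{\le q}$ is a DG submodule, and $de=0$. Since $F[t_1^{-1}]$ is acyclic, its even and odd parts have the same rank. Hence **$\beta$ is even**.

We say that $F$ has *type $(\nu,c)$*, for integers $\nu,c\ge0$, if both of the following hold:

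- the inclusion $Re\subset F_{\le2\nu}$ has a DG $R$-linear retraction;
- the map $R\to F$, $1\mapsto e$, factors in $D(R)$ through $R/\mathfrak m^{c+1}$.

Type $(\nu,c)$ implies type $(\nu,c')$ for all $c'\ge c$. The Hirsch–Brown model has type $(0,c(X,T))$. If $H^q(X)=0$ for all odd $q<2\nu$, then $d$ vanishes on $F_{\le2\nu}$, so the model has type $(\nu,c(X,T))$.

The next lemma is a version of the familiar step of splitting off the homologically injective part of an action; compare [AP1].

**Lemma 2.3.** *Either the action is homologically injective and $\beta(X)\ge2^r$, or $\beta(X)=2^s\beta'$, where $0\le s<r$ and $\beta'$ is the rank of a based module of type $(1,c(X,T))$ in $r-s$ variables.*

*Proof.* Choose coordinates so that $t_1,\dots,t_s$ span the kernel of $H^2(BT)\to H^2(Y)$. For $i\le s$ write $\tau_i=d\eta_i$, and replace $y_i$ by $y_i-\eta_i$ in (F2). This gives $\beta(X)=2^s\dim H'$, where
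$$H'=H\big(A\otimes\Lambda(y_{s+1},\dots,y_r)\big).$$
If $s=r$ we are done.

Otherwise let $R'=\mathbb Q[t_{s+1},\dots,t_r]$, with homogeneous maximal ideal $\mathfrak m'$. The minimal semifree resolution $F'=R'\otimes H'$ of $A$ over $R'$ is a based module. With $c=c(X,T)$, its unit factors as
$$R'\to R'/\mathfrak m'^{\,c+1}\to R/\mathfrak m^{c+1}\to A .$$
No nonzero linear form of $R'$ vanishes in $H^2(A)$, so $d(H'^1)=0$. Also $d(H'^2)\subset R'\otimes H'^1$ for degree reasons. Hence the projection $F'_{\le2}\to R'e$ is a chain map. ∎

## 3. The basic inequalities

Throughout this section $F$ is a based module of type $(\nu,c)$, and
$$J=\{\nu+1,\nu+2,\dots,r+c\}.$$

**Proposition 3.1.** *Let $w_1,\dots,w_{r-1}$ be positive integers, not necessarily distinct, and put $i(x)=\#\{a:w_a<x\}$. Then*
$$\prod_a w_a\ \le\ \sum_{x\in J}\ b_{2x-1-i(x)}\prod_a|w_a-x| . \tag{3.1}$$

*Proof.* **Step 1: truncation.** The kernel of the retraction $F_{\le2\nu}\to Re$ is a DG submodule of $F$. Dividing $F$ by it gives a minimal semifree module
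$$\bar F=R\otimes(\mathbb Qe\oplus H^{>2\nu}),$$
whose unit still factors through $R/\mathfrak m^{c+1}$.

Let $G$ be the totalized minimal free resolution of $R/\mathfrak m^{c+1}$. It has one generator $1$ in degree $0$, and its other generators lie in degrees $2c+1,\dots,2c+r$. The factorization is represented by a chain map $G\to\bar F$. This map sends $1$ to $e$, because $\bar F^0=\mathbb Qe$ and $\bar F^{-1}=0$. For degree reasons its image lies in $F'=\bar F_{\le2c+r}$.

Thus the inclusion $Re\to F'$ factors through $G$. The quotient $F'/Re$ has $b_q$ generators in each degree $q$ with $2\nu<q\le2c+r$, and no others.

**Step 2: a test module.** On $\mathbf P=(\mathbb P^1_{\mathbb Q})^{r-1}$, with coordinates $[u_a:v_a]$, consider the line bundles
$$L=\mathcal O(1,\dots,1),\qquad E=\mathcal O(w_1-1,\dots,w_{r-1}-1).$$
By the Künneth formula, for $x\in\mathbb Z$,
$$\dim H^p(\mathbf P,E\otimes L^{-x})=\begin{cases}\prod_a|w_a-x|&\text{if }p=i(x),\\0&\text{otherwise.}\end{cases}\tag{3.2}$$

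The $r$ coefficients of the binary form $\prod_a(u_a\xi+v_a\eta)$ are sections of $L$ with no common zero. Let $t_1,\dots,t_r$ act through these sections. The sets $\{t_i\ne0\}$ form an affine open cover $\mathfrak U$ of $\mathbf P$. Define a DG $R$-module by summing alternating Čech complexes:
$$\mathcal C=\bigoplus_{j\in\mathbb Z}\check C^\bullet(\mathfrak U,E\otimes L^j),$$
with $\check C^p(\mathfrak U,E\otimes L^j)$ placed in degree $p+2j$. Then
$$H^m(\mathcal C)=\bigoplus_{p+2j=m}H^p(\mathbf P,E\otimes L^j).$$

Čech degree gives a finite filtration of $\mathcal C$. Each quotient has zero differential and is a finite sum of modules on which some $t_i$ is invertible. Each $G[t_i^{-1}]$ is contractible. Hence $G\otimes_R\mathcal C$ is acyclic.

**Step 3: counting.** By Steps 1 and 2, the map $\mathcal C=Re\otimes_R\mathcal C\to F'\otimes_R\mathcal C$ is zero on cohomology. So the connecting map
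$$H^{-1}\big((F'/Re)\otimes_R\mathcal C\big)\longrightarrow H^0(\mathcal C)$$
is onto. Its target contains $H^0(\mathbf P,E)$, which has dimension $\prod_aw_a$. Filtering $F'/Re$ by the degrees of its generators, we obtain
$$\prod_aw_a\le\sum_{q=2\nu+1}^{2c+r}b_q\dim H^{-1-q}(\mathcal C).$$
By (3.2), $\dim H^{-1-q}(\mathcal C)$ is the sum of $\prod_a|w_a-x|$ over the integers $x$ with $2x-1-i(x)=q$. Since $0\le i(x)\le r-1$, the range of $q$ forces $\nu+1\le x\le r+c$. ∎

It follows that $|J|\ge r$, that is, $c\ge\nu$. Otherwise we could include all of $J$ among the $w_a$ and make the right side of (3.1) zero.

We now average (3.1) in two ways.

**Proposition 3.2.** *Every real polynomial $\pi$ of degree less than $r$ satisfies*
$$|\pi(0)|\le(\beta-1)\max_{x\in J}|\pi(x)|.$$

*Proof.* For $r=1$ this says $\beta\ge2$, which holds because $\beta$ is even. Let $r\ge2$. Since $|J|\ge r$, the polynomials of degree less than $r$ with $\max_J|\pi|\le1$ form a compact set. Choose $\pi$ in this set maximizing $\pi(0)$. Then $\pi(0)\ge1$, and we must show $\pi(0)\le\beta-1$.

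Suppose that $\pi$ changes sign at most $r-2$ times along $\{x\in J:|\pi(x)|=1\}$. Then some polynomial $g$ of degree at most $r-2$ has $g\pi>0$ on that set. For small $\varepsilon>0$, the polynomial $\pi(x)-\varepsilon xg(x)$ has the same value at $0$ and has modulus less than $1$ on $J$. Rescaling it contradicts maximality.

So $\pi$ alternates in sign at some points $s_1<\dots<s_r$ of $J$. Hence
$$\pi(x)=\lambda\prod_{a=1}^{r-1}(z_a-x),\qquad s_a<z_a<s_{a+1},\quad\lambda>0.$$

Choose independent random integers $w_a\in\{\lfloor z_a\rfloor,\lceil z_a\rceil\}$ with mean $z_a$. For an integer $x$, the two possible values of $w_a-x$ never have opposite signs. Therefore $\mathbb E|w_a-x|=|z_a-x|$. Moreover, if $w_a\ne x$, then $w_a<x$ exactly when $z_a<x$. Taking expectations in (3.1) and multiplying by $\lambda$ gives
$$\pi(0)\le\sum_{x\in J}|\pi(x)|\,b_{q(x)},\qquad q(x)=2x-1-\#\{a:z_a<x\}.$$

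Consecutive roots are strictly separated by an integer, so each interval $[x,x+1)$ contains at most one root. Thus $q$ is strictly increasing on $J$. Also $q(\nu+1)=2\nu+1>0$. The sum is therefore at most $\sum_{q>0}b_q=\beta-1$. ∎

**Proposition 3.3.** *Put $k=c-\nu$. Then*
$$\beta-1\ \ge\ 2^{r-1}\,\frac{(r+c)!}{\nu!\,(r-1)!}\Big(\frac2{r+c+\nu+1}\Big)^{k+1}\prod_{i=1}^r\frac{2i-1}{k+2i-1}. \tag{3.3}$$
*For $\nu=0$ we also have*
$$\beta\ \ge\prod_{1\le i\le j\le r}\frac{c+i+j}{c+i+j-1}=\prod_{i=1}^r\frac{c+r+i}{c+2i-1}. \tag{3.4}$$

*Proof.* For a finite set $S\subset\mathbb Z$, let $\Delta(S)$ be the product of the differences $s'-s$ over all pairs $s<s'$ in $S$.

Apply (3.1) to each $(r-1)$-element subset $W\subset J$, multiply by $\Delta(W)$, and sum. The term indexed by $W$ and $x\in J\setminus W$ is $\Delta(S)\,b_{2s_m-m}$, where $S=W\cup\{x\}=\{s_1<\dots<s_r\}$ and $x=s_m$. For fixed $S$, the indices $2s_m-m$ are positive and distinct. Hence
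$$\sum_{W\subset J,\ |W|=r-1}\Delta(\{0\}\cup W)\ \le\ (\beta-1)\sum_{S\subset J,\ |S|=r}\Delta(S). \tag{3.5}$$

Let $V(m,k)$ be the sum of $\Delta(S)$ over the $m$-element subsets of a set of $m+k$ consecutive integers. We use Weyl's dimension formula and the Bender–Knuth formula ([G]; [M, I.5]). The latter evaluates the sum of the Schur polynomials $s_\lambda(1^m)$ over partitions with at most $m$ parts, each at most $k$. Together they give
$$\frac{V(m,k)}{0!\,1!\cdots(m-1)!}=\sum_{\lambda\subset(k^m)}s_\lambda(1^m)=\prod_{1\le i\le j\le m}\frac{k+i+j-1}{i+j-1}. \tag{3.6}$$

The sum on the right of (3.5) is $V(r,k)$. If $\nu=0$, adding $V(r,c)$ to both sides gives $V(r,c+1)\le\beta\,V(r,c)$. By (3.6), this is (3.4).

For general $\nu$, the left side of (3.5) equals
$$\frac{(r+c)!}{\nu!}\sum_W\Delta(W)\prod_{x\in J\setminus W}x^{-1},$$
and $|J\setminus W|=k+1$. Let $\mu=(r+c+\nu+1)/2$ be the midpoint of $J$. The reflection $x\mapsto2\mu-x$ preserves $J$ and $\Delta$, and $x(2\mu-x)\le\mu^2$. Pair each $W$ with its reflection and apply the arithmetic–geometric mean inequality. This shows that the sum over $W$ is at least $\mu^{-k-1}V(r-1,k+1)$. Finally, telescoping (3.6) gives
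$$\frac{V(r-1,k+1)}{V(r,k)}=\frac{2^{r-1}}{(r-1)!}\prod_{i=1}^r\frac{2i-1}{k+2i-1},$$
and (3.3) follows. ∎

## 4. Proof of Theorem 2

(1) The first inequality is (3.4), applied to the Hirsch–Brown model.

The function $u\mapsto\log(1+1/u)$ is convex for $u>0$ and is at least $2/(2u+1)$. The mean of $c+i+j-1$ over the $r(r+1)/2$ pairs $i\le j$ is $c+r$. By Jensen's inequality and (2.1), the logarithm of the product in (3.4) is at least
$$\frac{r(r+1)}{2r+2c+1}\ \ge\ \frac{r(r+1)}{n+r+1}\ \ge\ \frac{r^2}{n+r}.$$

(2) For type $(1,d)$, the right side of (3.3) is
$$2^{r-1}\Big(\frac{2}{r+d+2}\Big)^{d}\ \prod_{j=0}^d(r+j)\cdot\frac{\Gamma(r+\frac12)\,\Gamma(\frac d2)}{\Gamma(\frac12)\,\Gamma(r+\frac d2)}.$$
This is positive for all $r\ge1$. As $r\to\infty$ it is asymptotic to a positive constant times $2^rr^{-(d-3)/2}$. So it is at least $\gamma_d\,2^rr^{-(d-3)/2}$ for all $r\geq1$, for some $0<\gamma_d\le1$. Now apply Lemma 2.3 and use $(r-s)^{-(d-3)/2}\ge r^{-(d-3)/2}$. ∎

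## 5. Proof of Theorem 3

Let $\mathsf T_m$ be the Chebyshev polynomial, so that $|\mathsf T_m|\le1$ on $[-1,1]$ and
$$\mathsf T_m\big(\tfrac12(u+u^{-1})\big)=\tfrac12(u^m+u^{-m}).$$
For $r\ge2$, apply Proposition 3.2 to $\mathsf T_{r-1}$ rescaled to the interval $[\nu+1,r+c]$. This gives
$$\beta-1\ge\mathsf T_{r-1}\Big(\frac{\kappa+1}{\kappa-1}\Big),\qquad\kappa=\frac{r+c}{\nu+1}. \tag{5.1}$$
For $r=2$ it follows that $\beta>2$. Since $\beta$ is even, a based module of any type has $\beta\ge2^r$ when $r\le2$.

**Proposition 5.1.** *A based module of type $(\nu,3\nu)$ with $\nu\ge1$ has $\beta\ge2^r$.*

*Proof.* We may assume $r\geq3$. Here $\kappa=3+(r-3)/(\nu+1)$.

**Case 1: $3\le r\le9$.** Then $\kappa\le(r+3)/2$, so $\beta-1\ge\mathsf T_{r-1}\big(\frac{r+5}{r+1}\big)$. Each of these values is at least $2^r-1$:

| $r$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $\lfloor\mathsf T_{r-1}(\frac{r+5}{r+1})\rfloor$ | 7 | 17 | 40 | 83 | 161 | 294 | 514 |

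**Case 2: $10\le r\le3\nu+6$.** Then $\kappa\le6$, so $\beta-1\ge\mathsf T_{r-1}(7/5)>u^{r-1}/2$, where $u=(7+\sqrt{24})/5>2$. Since $u^2>5.66>\sqrt{32}$, we have $u^8>2^{10}$. Hence $u^{r-1}/2>2^r$.

For the next two cases, substitute $c=3\nu$ and $k=2\nu$ in (3.3):
$$\frac{\beta-1}{2^r}\ \ge\ \Theta:=\binom{2\nu}{\nu}\frac{\prod_{j=0}^{3\nu}(r+j)}{(r+4\nu+1)^{2\nu+1}\prod_{j=1}^{\nu}(r+j-\frac12)}.$$

**Case 3: $\nu\ge2$ and $r\ge3\nu+7$.** We have
$$\Theta\ge\binom{2\nu}\nu\frac r{r+4\nu+1}\prod_{j=\nu+1}^{3\nu}\frac{r+j}{r+4\nu+1}.$$
Each factor increases with $r$, so we may put $r=3\nu+7$. Pair the $2\nu$ factors of the product from the two ends. Each pair has product at least
$$\frac{(4\nu+8)(6\nu+7)}{(7\nu+8)^2}\ge\frac{24}{49}\Big(1+\frac6{7\nu+8}\Big).$$
Bernoulli's inequality now gives
$$\Theta\ge\binom{2\nu}\nu\Big(\frac{24}{49}\Big)^\nu\frac{(3\nu+7)(13\nu+8)}{(7\nu+8)^2}\ge\frac{39}{49}\binom{2\nu}\nu\Big(\frac{24}{49}\Big)^\nu .$$
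The last expression exceeds $1.14$ at $\nu=2$. It increases with $\nu$, because $\binom{2\nu+2}{\nu+1}\ge3\binom{2\nu}{\nu}$.

**Case 4: $\nu=1$ and $r\ge11$.** Here
$$\Theta=\frac{4r(r+1)(r+2)(r+3)}{(r+5)^3(2r+1)}.$$
The numerator minus the denominator is $2r^4-7r^3-121r^2-301r-125$. This equals $1888$ at $r=11$, and its quotient by $r^4$ is increasing. So $\Theta>1$.

**Case 5: $\nu=1$ and $r=10$.** Here $J=\{2,\dots,13\}$. Let $\pi$ be the polynomial of degree at most $11$ with $\pi(x)=(-1)^x\sigma(x)$ on $J$, where
$$(\sigma(2),\dots,\sigma(13))=(0,1,1,1,0,-\tfrac12,-\tfrac12,0,1,1,1,0).$$
Its eleventh difference vanishes, because
$$\sum_{x\in J}\binom{11}{x-2}\sigma(x)=2(11+55+165-231)=0.$$
So $\deg\pi\le10$. Also $\pi(15-x)=-\pi(x)$, so the degree is odd, hence at most $9$. Lagrange interpolation gives
$$\pi(0)=\sum_{x\in J}(x-1)\binom{13}x\sigma(x)=11362-9652.5=1709.5 .$$
Proposition 3.2 gives $\beta>2^{10}$. ∎

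*Proof of Theorem 3.* Part (1) follows from Lemma 2.3 and Proposition 5.1 with $\nu=1$. Part (2) is Proposition 5.1 applied to the Hirsch–Brown model. The statements about $n-r$ follow from (2.1).

In (3) and (4) we may assume $r\ge4$, since the TRC holds for $r\le3$ [AP1].

(3) If $r\ge6$, then $n-r\le7$ and (1) applies. If $r\in\{4,5\}$, then $c(X,T)\le4$. By Lemma 2.3 it suffices to treat based modules of type $(1,4)$ in $r'\le5$ variables. We have already dealt with $r'\le2$. For $r'=3,4,5$, inequality (5.1) bounds $\beta-1$ below by
$$\mathsf T_2(\tfrac95)=\tfrac{137}{25}>5,\qquad\mathsf T_3(\tfrac53)=\tfrac{365}{27}>13,\qquad\mathsf T_4(\tfrac{11}7)=\tfrac{72097}{2401}>29,$$
respectively. So $\beta>2^{r'}-2$. Since $\beta$ is even, $\beta\ge2^{r'}$.

(4) Take $\nu=\lceil k/2\rceil$. Then $H^q(X)=0$ for odd $q<2\nu$, and $n-r\le3k+1\le6\nu+1$. Apply (2). ∎

## 6. Proof of Theorem 1

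Let $\Gamma=\pi_1(B)$, a torsion-free group of cohomological dimension $d$. Let $C$ be the image of $\pi_1(T)\to\pi_1(M)\to\Gamma$. The first map has central image and the second is onto. So $C$ is central, and $C\cong\mathbb Z^s$ with $s\le d$. Split $T=T'\times T''$ so that $\pi_1(T')$ is the kernel of $\pi_1(T)\to C$ and $\pi_1(T'')$ maps isomorphically onto $C$.

Let $\widetilde M\to M$ be the pullback of the universal covering of $B$. Since $B$ is aspherical, $\widetilde M\simeq K$. Put $M_C=\widetilde M/C$.

A torus action lifts to any regular covering whose fundamental group contains the image of the fundamental group of the torus. The lifted action commutes with the deck transformations [Br, I.9]. Thus $T'$ acts on $\widetilde M$, and $T$ acts on $M_C$.

**Step 1: the $T'$-action on $\widetilde M$ is homologically injective.** This is the argument of [AP1], [LO] and [BLO], applied to the covering space.

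If the claim fails, some circle $S\subset T'$ has rationally null-homologous orbits in $\widetilde M$. Consider the spectral sequence of $\widetilde M\to\widetilde M_S\to BS$. It has $E_2=\mathbb Q[t]\otimes H^*(K)$, and $d_2$ vanishes on $H^1(K)$. By (F1), $t$ is nilpotent in $H^*(M_S)$. Hence it is nilpotent in $H^*(\widetilde M_S)$.

Suppose that $K$ has Property B. A first nonzero differential would have the form $t^j\theta$, where $\theta$ is a derivation of degree $1-2j$ that vanishes on $H^1(K)$. Property B gives $\theta=0$. So the spectral sequence collapses, which contradicts the nilpotence of $t$.

Suppose that $K^{2m}$ is of Lefschetz type. Use real coefficients and write $d_2=t\theta$. For every $a\in H^1(K)$,
$$0=\theta(a\omega^m)=-m\,a\,\theta(\omega)\,\omega^{m-1}.$$
Poincaré duality and the Lefschetz condition give $\theta(\omega)=0$. Higher differentials vanish on $\omega$ for degree reasons. So every $t^j\omega^m$ is a permanent cycle. These classes lie in the top row and cannot be boundaries. This again contradicts the nilpotence of $t$.

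**Step 2: proof of (2).** By Step 1 and (F3), the classes from $H^2(BT')$ vanish on the regular $\Gamma$-covering $\widetilde M_{T'}\to M_{T'}$. Lemma 2.2 gives $c(M,T')\le d$. Since $r-d\le\dim T'\le r$, Theorem 2(2) gives the claim with $\gamma'_d=2^{-d}\gamma_d$. If $T'$ is trivial, then $r\le d$ and the claim is immediate.

**Step 3: the $T$-action on $M_C$ is homologically injective.** The image of $\pi_1(T'')$ is central in $\pi_1(M_C)$, and it splits the extension
$$1\to\pi_1(\widetilde M)\to\pi_1(M_C)\to C\to1 .$$
Thus $H_1(M_C)=H_1(\widetilde M)\oplus H_1(T'')$. By Step 1, $H_1(T')$ injects into the first summand. This proves the claim.

By (F3), all the $t_i$ vanish on the regular covering $(M_C)_T\to M_T$, whose deck group is $\Gamma/C$.

**Step 4: proof of (1).** Let $d\le3$. We claim that $\Gamma/C$ has a finite-index subgroup which is the fundamental group of a closed aspherical manifold of dimension at most $3$, possibly a point.

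This is clear if $C=1$. If $C\ne1$ and $d\le2$, then $B$ is a circle, a torus or a Klein bottle. In these cases $\Gamma/C$ is virtually free abelian of rank at most $1$.

Let $C\ne1$ and $d=3$. We use the Seifert fibre space theorem [CJ], [Ga]: a closed orientable irreducible 3-manifold whose fundamental group has an infinite cyclic normal subgroup is Seifert fibred. It applies to $B$ or its orientable double cover, which is irreducible by asphericity and the Poincaré conjecture. Hence $B$ is finitely covered by an oriented circle bundle over a closed oriented surface $\Sigma$ of genus at least $1$.

Let $\Gamma_1\subset\Gamma$ be the fundamental group of this cover, and put $C_1=C\cap\Gamma_1$. Then $C_1$ is infinite, and $\Gamma_1/C_1$ has finite index in $\Gamma/C$.

- If $\Sigma$ is a torus, then $\Gamma_1/C_1$ is finitely generated nilpotent of Hirsch length at most $2$. So it is virtually $\mathbb Z^j$ with $j\le2$.
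- Otherwise the centre of $\Gamma_1$ is the fibre subgroup $\mathbb Z$. Then $\Gamma_1/C_1$ is a central extension of $\pi_1(\Sigma)$ by a finite cyclic group $\mathbb Z/\ell$. The extension class in $H^2(\Sigma;\mathbb Z/\ell)$ vanishes on a cover of degree $\ell$. So $\Gamma_1/C_1$ contains a surface group of finite index.

This proves the claim. Step 3 and Lemma 2.2 now give $c(M,T)\le3$, and Theorem 3(1) gives $\beta(M)\ge2^r$. ∎

## 7. The threshold $3\nu$ is optimal for DG modules

**Proposition 7.1.** *For each $\nu\ge0$ and arbitrarily large $r$, there are based modules of type $(\nu,3\nu+1)$ with $\beta=O(2^r/\sqrt r)$.*

*Proof.* We start from the example of Iyengar and Walker [IW]. Let $\mathcal K$ be the Koszul complex in $2m$ variables, and let $\iota=\sum_{i=1}^m\partial_{y_{2i-1}}\partial_{y_{2i}}$. Form the cone $\mathcal K\oplus z\mathcal K$, with $\deg z=3$ and
$$d(u+zv)=du+z(\iota u-dv).$$
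By the hard Lefschetz theorem for the exterior algebra, its minimal model has rank $\binom{2m+2}{m+1}$.

Let $N$ be the tensor product of $k=2\nu+1$ such cones in disjoint sets of variables, so that $r=2mk$. Put $N'=(R/\mathfrak m^{\nu+1})\otimes_{\mathbb Q}N$, with $t_i$ acting as $t_i\otimes1+1\otimes t_i$. Its minimal semifree resolution $F$ is a based module. Since $N'$ is filtered by $\binom{r+\nu}\nu$ shifted copies of $N$,
$$\beta\le\binom{r+\nu}\nu\binom{2m+2}{m+1}^{k}=O(2^rr^{\nu-k/2})=O(2^r/\sqrt r).$$

Combine the $\mathfrak m$-adic filtration of $R/\mathfrak m^{\nu+1}$ with the two-step filtrations of the cones. This filters $N'$ with $\nu+k+1=3\nu+2$ trivial quotients. By Lemma 2.1(b), the unit factors through $R/\mathfrak m^{3\nu+2}$.

The augmentation $N\to\mathbb Q$ gives a unit-preserving map from $F$ to the minimal resolution of $R/\mathfrak m^{\nu+1}$. All generators of that resolution other than $1$ have degree greater than $2\nu$. So this map restricts to a retraction $F_{\le2\nu}\to Re$. ∎

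We do not claim that these modules come from torus actions. They show that a proof of the TRC for $c(X,T)=4$ must use more than the module properties used here.
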